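\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\tn}{tn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}[1]{\emph{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Tripod Recoloring: Asymptotically Optimal\\
Track Layouts of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{track layout} of a graph splits its vertices into linearly ordered
independent sets, called tracks, so that the edges between any two tracks do not
cross. The least possible number of tracks is the \emph{track number}. For graphs
of Euler genus $g$, the largest track number has been known to lie between
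$\Omega(g^{4/7}/\log^{1/7}g)$ and $O(g)$. The upper bound comes from a product
structure theorem, in which one bag of $2g$ vertical paths is treated as a clique.

Pupyrev recently improved queue layouts of planar graphs by arranging the paths
inside each bag according to the way they attach to the rest of the graph. In a
similar spirit, we split the large bag of a surface and close the gap: the largest
track number of a graph of Euler genus $g$ is $\Theta(g^{2/3}/\log^{1/3}g)$.
Along the way, we show that the largest track number of a graph with $m$ edges is
$\Theta(m^{2/3}/\log^{1/3}m)$, which improves a 2004 bound of Dujmovi\'c and Wood.
As a corollary, graphs on surfaces have smaller three-dimensional grid drawings.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. Suppose that its vertices are partitioned into
independent sets, called \df{tracks}, each with a linear order $\prec$. Two edges
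$ab$ and $a'b'$ \df{cross} if $a\prec a'$ in one track and $b'\prec b$ in
another. If no two edges cross, we have a \df{track layout} of $G$. The
\df{track number} $\tn(G)$ is the least number of tracks in such a layout; it
cannot increase when passing to a subgraph. A surface with $h$ handles and $c$
cross-caps has \df{Euler genus} $2h+c$, and the Euler genus of a graph is the
least Euler genus of a surface in which it embeds~\cite{MT01}.

Track layouts link queue layouts with three-dimensional graph
drawing~\cite{DMW05,DPW04}: a graph with few tracks needs few queues and has a
grid drawing of small volume. Dujmovi\'c and Wood~\cite{DW04} showed that graphs
with $m$ edges have track number $O(m^{2/3})$. Dujmovi\'c, Joret, Micek, Morin,
Ueckerdt, and Wood~\cite{DJMMUW20} used their product structure theorem to prove
that the track number is bounded on every surface, with the bound
$g^{O(g^{4/7})}$ for Euler genus $g$. Pupyrev~\cite{Pup20} gave a direct
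construction of track layouts for products, which yields $225$ tracks for planar
graphs. With the product structure theorem of Distel, Hickingbotham, Huynh, and
Wood~\cite{DHHW22}, it yields $75\max\{2g,3\}$ tracks for Euler genus $g$. Track
layouts of products were studied further in~\cite{BDHK26}.

In the other direction, any two tracks induce a forest, so the track number is
at least the acyclic chromatic number. By a result of Alon, Mohar, and
Sanders~\cite{AMS96}, some graphs of Euler genus $g$ therefore need
$\Omega(g^{4/7}/\log^{1/7}g)$ tracks. To our knowledge, neither this bound nor
the linear upper bound has been improved, so even the exponent of $g$ has been
open.

Recently, Pupyrev~\cite{Pup26} reduced the upper bound on the queue number of
planar graphs by \df{tripod reordering}. The general product construction
allows every path in a bag to be adjacent to every path in a neighboring bag.
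He instead records where the paths attach, keeps the regions between them
separate, and uses this information to arrange the paths within each bag. The
bags of a planar graph have three paths, and the saving is a constant factor.

In this paper, we turn to the one large bag that appears on a surface
of high genus. We replace that bag by a sparse graph on $O(g)$ paths, tripods,
and regions, and then choose their tracks jointly. We call this \df{tripod
recoloring}. It determines the track number of surfaces up to a constant factor.

\begin{theorem}\label{thm:main}
For $g\ge2$, the largest track number of a graph of Euler genus at most $g$ is
$\Theta(g^{2/3}/\log^{1/3}g)$.
\end{theorem}

The recoloring step works for arbitrary graphs, and it is tight as well.

\begin{theorem}\label{thm:edges}
For $m\ge2$, the largest track number of a graph with at most $m$ edges is
$\Theta(m^{2/3}/\log^{1/3}m)$.
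\end{theorem}

Section~\ref{sec:prelim} collects the known results that we use.
Section~\ref{sec:oldnew} explains what the earlier constructions lose and
outlines ours. Both theorems are proved in Section~\ref{sec:proof}.
Section~\ref{sec:conclusions} derives the bound for grid drawings and lists open
problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Layered Partitions}

A \df{layering} of $G$ is a partition $(V_0,V_1,\dots)$ of its vertices in which
every edge lies within a layer or joins consecutive layers. In a \df{BFS
layering}, $V_i$ consists of the vertices of \df{depth} $i$, that is, at distance
$i$ from a root. Given a partition of $V(G)$ into \df{bags}, the \df{quotient}
has the bags as vertices, with two bags adjacent if an edge of $G$ joins them.
The partition has \df{layered width} at most $\ell$ if no bag has more than
$\ell$ vertices in one layer.

\begin{claim}[\cite{DJMMUW20}]\label{cl:planar}
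For every BFS layering of a connected planar graph, there is a partition of
layered width at most $3$ whose quotient is planar and has treewidth at most $3$.
\end{claim}

\begin{claim}[\cite{Pup20,KV12}]\label{cl:3tree}
Every planar graph of treewidth at most $3$ has track number at most $25$.
\end{claim}

\begin{claim}[\cite{Pup20}]\label{cl:product}
If $G$ has a partition of layered width at most $\ell$ with quotient $H$, then
$\tn(G)\le3\ell\cdot\tn(H)$.
\end{claim}

We recall the construction behind Claim~\ref{cl:product}. Number the vertices of
each bag within each layer from $1$ to at most $\ell$. The track of a vertex is
given by this number, its layer modulo $3$, and the track of its bag. Each track
is sorted first by layer and then by the order of the bags.

\subsection{Cutting a Surface}\label{sec:cutting}

A \df{near-triangulation} is a plane graph whose outer face is bounded by a cycle
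and whose other faces are triangles. In a rooted spanning tree, a \df{root path}
joins a vertex to the root, and a \df{vertical path} is a subpath of a root path.
The next statement is the standard tree--cotree construction.

\begin{claim}[see the proofs in~\cite{DJMMUW20,DHHW22}]\label{cl:cut}
Let $G$ be a triangulation of a surface of Euler genus $g\ge1$, and let $T$ be a
rooted spanning tree of $G$. There are $g$ edges outside $T$ with the following
property. If $Z$ consists of these edges and the root paths of their endpoints,
then cutting the surface along $Z$ turns $G$ into a near-triangulation $D$, whose
outer cycle traverses every edge of $Z$ exactly twice.
\end{claim}

The inner vertices of $D$ are the vertices of $G-V(Z)$, and they keep all their
incident edges. The outer vertices of $D$ are copies of vertices of $Z$.

\begin{claim}[Sperner's Lemma~\cite{AZ10}]\label{cl:sperner}
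Label the vertices of a near-triangulation with $1,2,3$ so that each label
occupies a nonempty subpath of the outer cycle. Then some inner face has all
three labels.
\end{claim}

\section{Arranging the Large Bag: Old and New}\label{sec:oldnew}

\subsection{What the Previous Constructions Lose}

The product structure theorem for surfaces~\cite{DJMMUW20,DHHW22} puts all of $Z$
into a single bag. This bag can have $2g$ vertices in a layer, so
Claim~\ref{cl:product} gives a bound linear in $g$. The bound makes no use of the
fact that only $O(g)$ pairs of paths in $Z$ are adjacent. Simply splitting the
bag into its paths is not enough, because one component of $G-V(Z)$ may be
adjacent to all of them.

A second loss occurs in the bound for graphs with $m$ edges. The construction
of~\cite{DW04} colors the vertices so that no two disjoint edges receive the same
pair of colors. The color classes are then tracks under any vertex order. Such
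colorings cannot give Theorem~\ref{thm:edges}. Indeed, take $h$ disjoint cliques
of order $h$, so that $m=\Theta(h^3)$. Any two cliques share at most one color,
and hence at least $h^2-\binom h2=\Omega(m^{2/3})$ colors are needed.

\subsection{New Construction}

We first cut the disk $D$ along $O(g)$ tripods until every remaining region sees
at most five bags. As in~\cite{Pup26}, we keep the regions apart, and we count
separately the different places at which a bag appears along a boundary. The
bags and regions form a \df{core} graph $Q$ with $O(g)$ edges. A decomposition of
this kind, with vertical paths as bags, was obtained by Kr\'al', Pek\'arkov\'a,
and \v{S}torgel~\cite{KPS24} in their work on twin-width; we prove the version
that we need. We then show that $\tn(G)\le225\tn(Q)$.

To lay out $Q$, we fix a vertex order and take a random crossing-free partial
coloring. We show that each vertex is very likely to be colored, by resampling
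the neighbors that prevent it from taking a given color. This method comes from
the study of independent sets and colorings in triangle-free
graphs~\cite{She95,DJPR18,Mol19,Ber19}. Our graph may be full of triangles, and
the vertex order is what makes them harmless. If two neighbors of a vertex are
obstructed through one triangle, then both lie on the same side of it in their
tracks, so the edge between them does not cross that triangle.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Preprocessing}\label{sec:pre}

Let $G$ have Euler genus at most $g$, where $g\ge1$. Embed it in a surface of
Euler genus exactly $g$. After adding vertices and edges, we may assume that $G$
is a simple triangulation of this surface. Fix a BFS tree $T$ and its layering,
and let $Z$ and $D$ be as in Claim~\ref{cl:cut}. Every vertical path meets each
layer at most once. From any inner vertex of $D$, the parent edges of $T$ lead to
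the outer cycle, since the root belongs to $Z$.

We need Claim~\ref{cl:planar} for $G-V(Z)$ with the layering inherited from $G$.
Place a new root in the outer face of $D$. Join it to each outer vertex by a
separate path of length $i+1$, where $i$ is the depth of the corresponding vertex
of $G$. The resulting graph is planar. In it, a vertex of $D$ of depth $i$ is at
distance exactly $i+1$ from the new root: the parent edges give such a path, and
depth changes by at most one along every edge of $D$. Applying
Claims~\ref{cl:planar} and~\ref{cl:3tree} and restricting the partition gives the
following.
\begin{enumerate}[label=($\ast$)]
\item For every $R\subseteq V(G)\setminus V(Z)$, the graph $G[R]$ has a partition
of layered width at most $3$, with respect to the layering of $G$, whose quotient
has track number at most $25$.
\end{enumerate}

\subsection{The Sparse Core}

\subsubsection{Splitting the Regions}

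\begin{lemma}\label{lem:core}
The vertices of $G$ can be partitioned into at most $8g$ \df{core bags} and at
most $12g$ \df{pieces} such that:
\begin{enumerate}[label=(\roman*)]
\item every core bag is connected and has at most three vertices in each layer;
\item the pieces avoid $Z$, and no edge joins two different pieces;
\item every piece is adjacent to at most five core bags.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $2g$ root paths of $Z$ one by one, and remove from each the vertices of
the earlier ones. This partitions $V(Z)$ into at most $2g$ vertical paths, which
are the initial core bags. A copy in $D$ of a vertex of $Z$ is regarded as
belonging to the bag of that vertex.

A \df{region} is a cycle of $D$ whose vertices all belong to core bags and whose
interior contains no such vertex. It comes with a partition of the cycle into
subpaths, called \df{segments}, each lying in one bag. Different segments may lie
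in the same bag. At most $(2g-1)+g$ edges of $Z$ join different bags, and each
appears twice on the outer cycle of $D$. Thus the outer cycle is a region with at
most $6g$ segments. We start with this region.

Suppose that a region $C$ has $s\ge6$ segments. Divide them into three
consecutive groups, numbered $1,2,3$, each with at least two segments. Label each
vertex of $C$ by its group. Label each vertex inside $C$ like the first vertex of
$C$ reached by following parent edges. By Claim~\ref{cl:sperner}, there is a face
$v_1v_2v_3$ inside $C$ in which $v_i$ has label $i$. Let $P_i$ be the path from
$v_i$ along parent edges to the first vertex $z_i$ of $C$; possibly $v_i=z_i$.
These paths are disjoint, as their labels differ. The union of the paths
$P_i-z_i$ is a \df{tripod}. If it is nonempty, we make it a new core bag. It
satisfies~(i).

For each pair $\{i,j\}$, consider the arc of $C$ between $z_i$ and $z_j$ that
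avoids the third group. Together with $P_i$, $P_j$, and the edge $v_iv_j$, it
forms a cycle $C_{ij}$, unless all of this is a single edge, in which case we
discard it. Every vertex inside $C$ lies in the tripod or inside exactly one
$C_{ij}$. We replace $C$ by the regions $C_{ij}$. If the arc meets $s_{ij}$
segments of $C$, then $C_{ij}$ has at most $s_{ij}+1$ segments, because the
tripod vertices on it are consecutive. Moreover,
\[
2\le s_{ij}\le s-2,\qquad s_{12}+s_{23}+s_{13}=s+3.
\]

Give a region with $s$ segments the potential $\max\{s-4,0\}$. The new regions
have total potential at most $\sum\max\{s_{ij}-3,0\}$. If at most one term is
positive, the sum is at most $s-5$. If two are positive, it is at most
$(s+1)-6=s-5$. If all three are positive, it equals $s-6$. So every split lowers
the total potential, and the process ends after at most $6g-4$ splits.

There are then at most $8g$ core bags and at most $12g$ regions, each with at
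most five segments. The pieces are the nonempty vertex sets in the interiors of
these regions. A neighbor of a vertex inside a region lies inside that region or
on its cycle, which gives (ii) and~(iii).
\end{proof}

\subsubsection{Expanding the Core}

The \df{core} $Q$ is the quotient of the partition in Lemma~\ref{lem:core}, with
an extra edge between any two core bags that are adjacent to a common piece.

\begin{lemma}\label{lem:expand}
The core $Q$ has at most $207g$ edges, and $\tn(G)\le225\tn(Q)$.
\end{lemma}

\begin{proof}
The core bags are connected, so their adjacencies in $G$ form a minor of $G$ with
at most $8g$ vertices. By Euler's formula, this minor has at most $3(8g+g)=27g$
edges. Each piece accounts for at most $5+\binom52=15$ further edges. The total
is at most $27g+180g$.

Partition each piece into bags using~($\ast$), and fix a $25$-track layout of
the quotient of each piece. These bags and the core bags form a partition of $G$
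of layered width at most $3$. Let $H$ be its quotient. By
Claim~\ref{cl:product}, it suffices to show that $\tn(H)\le25\tn(Q)$.

Fix an optimal track layout of $Q$. For a vertex $u$ of $H$, let $\bar u$ be the
piece or core bag containing it. Put $u$ on the track $(A,i)$, where $A$ is the
track of $\bar u$ and $i$ is the track of $u$ within its piece; for a core bag,
take $i=1$. Sort each track first by the order of $Q$ and then by the order
within the pieces. Each of these tracks is an independent set.

Suppose that edges $uw$ and $u'w'$ cross, with $u\prec u'$ on $(A,i)$ and
$w'\prec w$ on $(B,j)$. Then $\bar u\preceq\bar u'$ and
$\bar w'\preceq\bar w$.

\begin{itemize}[leftmargin=*]
\item \emph{Case $A=B$.} Since $A$ is independent in $Q$, we have
$\bar u=\bar w$ and $\bar u'=\bar w'$. The two inequalities then put all four
vertices in one piece, whose layout has no crossing. This is a contradiction.

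\item \emph{Case $A\ne B$.} The edges $\bar u\bar w$ and $\bar u'\bar w'$ of $Q$
do not cross, so by symmetry we may assume that $\bar u=\bar u'$. As $u\ne u'$,
this vertex of $Q$ is a piece. Hence $w$ and $w'$ are distinct core bags adjacent
to a common piece. They are adjacent in $Q$, yet both lie on $B$, which is again
a contradiction.\qedhere
\end{itemize}
\end{proof}

\subsection{Recoloring the Core}\label{sec:recolor}

We now lay out an arbitrary graph with at most $m$ edges, where $m$ is
sufficiently large. Set
\[
W=\tfrac14(m\ln m)^{1/3},\qquad t=\lceil 8m/W\rceil,\qquad \lambda=W^{-39/20}.
\]
Then $t=\Theta(m^{2/3}/\log^{1/3}m)=\Theta(W^2/\log W)$, and
\begin{equation}\label{eq:param}
2m\le W^3,\qquad t\le W^2,\qquad
\frac{3W^2}{2t}\le\frac{3\ln m}{1024}\le\frac{\ln W}{100}.
\end{equation}

A track with one vertex takes part in no crossing. We give a track of its own to
each vertex of degree greater than $W/2$; there are at most $4m/W\le t/2$ of
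them. Let $\Gamma$ be the graph that remains. In this subsection, all degrees and
neighbors refer to $\Gamma$.

\subsubsection{Random Colorings}

Fix any linear order $\prec$ of $V(\Gamma)$. A \df{coloring} assigns colors from
$\{1,\dots,t\}$ to some of the vertices. The \df{load} of a color is the sum of
the degrees of its vertices. A coloring is \df{valid} if every load is at most
$W$ and the color classes, ordered by $\prec$, form a track layout of the
subgraph induced by the colored vertices. Uncoloring vertices preserves validity.
A color is \df{available} for an uncolored vertex if assigning it keeps the
coloring valid.

Two colors are \df{adjacent} if some edge has endpoints of these colors. In a
valid coloring, each color is adjacent to at most $W$ others. Also, at most
$4m/W\le t/2$ colors have load greater than $W/2$.

Choose a valid coloring $c$ at random, with probability proportional to
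$\lambda^{k}$, where $k$ is the number of colored vertices. Our aim is to show
that a fixed vertex $v$ is rarely uncolored. Until the end of
Section~\ref{sec:local}, we condition on $v$ being uncolored; $\Pr$ and $\E$
refer to this conditional distribution. For distinct vertices $x_1,\dots,x_j$ and
any colors $A_1,\dots,A_j$,
\begin{equation}\label{eq:spread}
\Pr[\,c(x_1)=A_1,\dots,c(x_j)=A_j\,]\le\lambda^j,
\end{equation}
because uncoloring these vertices is injective on this event and divides the
weight by $\lambda^j$.

\subsubsection{Obstacles and Good Colors}

Let $N$ be the set of neighbors of $v$, so $|N|\le W/2$, and let $A$ be a color.
A pair $(b,B)$, with $b\in N$ and $B$ a color, is an \df{obstacle} for $A$ if
there is an edge $ab'$, called a \df{witness}, such that
\begin{equation}\label{eq:witness}
a,b'\notin N,\qquad c(a)=A,\qquad c(b')=B,\qquad
b'\prec b\iff v\prec a.
\end{equation}
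Thus $vb$ would cross $ab'$ if $v$ had color $A$ and $b$ had color $B$. The set
of obstacles depends only on the colors outside $N$. Let $X_A$ be the number of
colored vertices $b\in N$ such that $(b,c(b))$ is an obstacle for $A$. Each $b$
is counted only for colors adjacent to $c(b)$, so
\begin{equation}\label{eq:sumX}
\sum_A X_A\le W^2/2.
\end{equation}

A \df{color triangle} at $A$ is a sequence $(a_1,p_1,x_1,x_2,p_2,a_2)$ of colored
vertices such that $a_1p_1$, $x_1x_2$, and $p_2a_2$ are edges and
\[
c(a_1)=c(a_2)=A,\qquad c(p_1)=c(x_1),\qquad c(p_2)=c(x_2).
\]
Its three colors are distinct. It is \df{closed} if $a_1=a_2$, $p_1=x_1$, and
$p_2=x_2$, and \df{open} otherwise. A color $A$ is \df{good} if:
\begin{enumerate}[label=(G\arabic*)]
\item its load is at most $W/2$;
\item no vertex of $N$ has color $A$, and no vertex of color $A$ is adjacent to a
vertex of $N$ that shares its color with another vertex of $N$;
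\item there are at most $W^{3/2}$ pairs $(b,x)$ such that $b\in N$, $bx$ is an
edge, and $x$ has a color adjacent to $A$;
\item there are at most $W^{3/2}$ open color triangles at $A$.
\end{enumerate}
A good color remains good when vertices are uncolored.

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $A$ is good and $X_A=0$, then $A$ is available for $v$.
\item The expected number of good colors is at least $t/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\leavevmode
\begin{itemize}[leftmargin=*]
\item \emph{Property (i).} Give $v$ the color $A$. By (G1) the load is at most
$W$, and by (G2) the class is independent. A crossing would consist of edges $vb$
and $ab'$ with $c(a)=A$, $c(b')=c(b)$, and $b'\ne b$. By (G2), neither $a$ nor
$b'$ is in $N$. Then $(b,c(b))$ is an obstacle, contrary to $X_A=0$.

\item \emph{Property (ii).} At most $t/2$ colors violate (G1).

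By~\eqref{eq:spread}, the expected number of vertices of $N$ that share their
color with another vertex of $N$ is at most $W^2t\lambda^2\le W^{1/10}$. So the
expected number of colors violating (G2) is at most $W+W^{11/10}$.

There are at most $W^2$ pairs $(b,x)$ with $b\in N$ and $bx$ an edge, and each is
counted in (G3) for at most $W$ colors. So at most $W^{3/2}$ colors violate (G3).

For (G4), classify the open color triangles by the number $j\in\{1,2,3\}$ of the
equalities $a_1=a_2$, $p_1=x_1$, $p_2=x_2$ that fail. Such a sequence has exactly
$3+j$ distinct vertices. For $j=1$, its edges form a path, and there are at most
$3(2m)W^2$ possible sequences. For $j=2$, they form a two-edge path and an edge,
giving at most $3(2m)^2W$ sequences. For $j=3$, there are at most $(2m)^3$. The
colors can be chosen in at most $t^3$ ways. By~\eqref{eq:param}
and~\eqref{eq:spread}, the expected total number of open color triangles is at
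most
\[
W^6\bigl(3W^5\lambda^4+3W^7\lambda^5+W^9\lambda^6\bigr)\le7W^{33/10}.
\]
So the expected number of colors violating (G4) is at most $7W^{9/5}$.

The last three bounds are $o(t)$, and the statement follows.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Resampling the Obstacles}\label{sec:local}

Let $c^A$ be obtained from $c$ by uncoloring the vertices counted by $X_A$. The
colorings $c$ and $c^A$ have the same obstacles and witnesses. The next lemma
says that, given $c^A$, the variable $X_A$ vanishes about as often as a Poisson
variable with the same mean.

\begin{lemma}\label{lem:local}
Let $\eta$ be a possible value of $c^A$ in which $A$ is good. Then
\[
\Pr[X_A=0\mid c^A=\eta]\ \ge\ \exp\bigl(-1-\E[X_A\mid c^A=\eta]\bigr).
\]
\end{lemma}

\begin{proof}
We regard an obstacle $(b,B)$ as an instruction to give $b$ the color $B$. Let
$O$ be the set of obstacles $(b,B)$ for $A$ such that $b$ is uncolored in $\eta$
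and $B$ is available for $b$ in $\eta$. The valid colorings $c$ with $c^A=\eta$
are exactly the valid colorings $\eta+S$ obtained by applying a set
$S\subseteq O$ of obstacles with distinct vertices. Given $c^A=\eta$, such a set
$S$ has probability proportional to $\lambda^{|S|}$, and $X_A=|S|$.

Two members $(b_1,B_1)$ and $(b_2,B_2)$ of $O$, possibly equal, \df{interact} if
one of the following holds in $\eta$:
\begin{enumerate}[label=(\alph*)]
\item $b_1=b_2$ or $B_1=B_2$;
\item $b_1$ has a neighbor of color $B_2$, or $b_2$ has a neighbor of color
$B_1$;
\item there is an open color triangle at $A$ whose other colors are $B_1$
and~$B_2$.
\end{enumerate}
An obstacle has at most $W$ choices for its vertex. It has at most $W$ choices
for its color, which is adjacent to $A$. By (G3) and (G4), the number of
interacting ordered pairs is at most
\begin{equation}\label{eq:pairs}
2W^3+2W^{3/2}W^2+W^{3/2}W^2\le5W^{7/2}\le\lambda^{-2}.
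\end{equation}

We claim that if $\eta+S$ is valid and $o=(b,B)\in O$ interacts with no member of
$S$, then $\eta+S+o$ is valid. By~(a), the vertex $b$ is uncolored in $\eta+S$,
and the class of $B$ is the same as in $\eta$. As $\eta+o$ is valid, this class
stays independent and has load at most $W$.

It remains to exclude a crossing. It would consist of edges $bp$ and $xq$, where
$x$ has color $B$ in $\eta$, and $p$ and $q$ have a common color $B'$. By~(b),
the pair $(q,B')$ is not in $S$, so $q$ is colored in $\eta$. Since $\eta+o$ has
no crossing, $p$ is not colored in $\eta$. Hence $(p,B')\in S$. Let $a_1b'$ and
$a_2p'$ be witnesses of $(b,B)$ and $(p,B')$. Then $(a_1,b',x,q,p',a_2)$ is a
color triangle at $A$ in $\eta$. By~(c) it is closed, that is, $a_1=a_2$, $b'=x$,
and $p'=q$. Now~\eqref{eq:witness} gives
\[
x\prec b\iff v\prec a_1\iff q\prec p.
\]
So $bp$ and $xq$ do not cross, and the claim is proved.

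In the rest of the proof, we condition on $c^A=\eta$. Let $d(o)$ be the number of
members of $O$ that interact with $o$, including $o$ itself. As
in~\eqref{eq:spread}, each member of $O$ lies in $S$ with probability at most
$\lambda$. Thus, with probability at least $1-\lambda d(o)$, no member of $S$
interacts with $o$. By the claim, $o$ can be added to every such set $S$, so
$\Pr[o\in S]\ge\lambda(1-\lambda d(o))$. Summing over $O$ and
using~\eqref{eq:pairs}, we get $\E|S|\ge\lambda|O|-1$. Finally, the total weight
of all sets $S$ is at most $(1+\lambda)^{|O|}$, and therefore
\[
\Pr[S=\emptyset]\ge e^{-\lambda|O|}\ge e^{-1-\E|S|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:avail}
Let $Y$ be the number of colors available for $v$. Then
$\lambda\,\E Y\ge W^{1/30}$.
\end{lemma}

\begin{proof}
Let $I_A$ be the indicator that $A$ is good in $c^A$, and let
$\xi_A=\E[X_A\mid c^A]$. A color that is good in $c$ is good in $c^A$, so
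Lemma~\ref{lem:good}(ii) gives $\gamma:=\sum_A\E I_A\ge t/3$.
By~\eqref{eq:sumX}, we have $\sum_A\E[I_A\xi_A]\le W^2/2$.

If $I_A=1$ and $X_A=0$, then $c=c^A$, and $A$ is available by
Lemma~\ref{lem:good}(i). Lemma~\ref{lem:local}, Jensen's inequality,
and~\eqref{eq:param} now give
\[
\E Y\ \ge\ \sum_A\E\bigl[I_A\,e^{-1-\xi_A}\bigr]
\ \ge\ \gamma\,e^{-1-W^2/(2\gamma)}
\ \ge\ \frac{t}{3e}\,W^{-1/100}.
\]
Since $\lambda t=\Theta(W^{1/20}/\log W)$ and
$\frac1{20}-\frac1{100}>\frac1{30}$, the lemma follows.
\end{proof}

\subsubsection{Completing the Layout}

\begin{lemma}\label{lem:upper}
For sufficiently large $m$, every graph with at most $m$ edges has track number
at most $3t$.
\end{lemma}

\begin{proof}
Return to the unconditioned random coloring of $\Gamma$. Each valid coloring in
which $v$ is colored arises in exactly one way by giving $v$ an available color
in a valid coloring in which it is uncolored. Hence $v$ is uncolored with
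probability $1/(1+\lambda\,\E Y)$, which is at most $W^{-1/30}$ by
Lemma~\ref{lem:avail}.

Call a vertex \df{small} if its degree is at most $t/(4W)$. At most
$8mW/t\le W^2$ vertices are not small. So some valid coloring leaves at most
$W^{2-1/30}\le t$ of them uncolored.

Starting from this coloring, we color the remaining small vertices one at a time.
For a small vertex, exclude the colors of load greater than $W/2$, the colors of
its neighbors, and all colors adjacent to the color of a neighbor. This excludes
at most $t/2+(W+1)t/(4W)<t$ colors, and every other color is available.

Each vertex that is still uncolored receives its own track. Together with the
$t$ color classes and the tracks for the vertices outside $\Gamma$, this gives at
most $t+t+t/2$ tracks.
\end{proof}

\subsection{The Lower Bound}

We use a random graph, as was done for acyclic colorings in~\cite{AMR91,AMS96}.

\begin{lemma}\label{lem:lower}
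For every sufficiently large $n$ divisible by $4$, there is a graph with $n$
vertices, at most $5n^{3/2}\sqrt{\ln n}$ edges, and track number greater than
$n/2$.
\end{lemma}

\begin{proof}
Let $h=n/4$. Call a sequence $(a_1,a_1',\dots,a_h,a_h')$ of distinct vertices
\df{free} if there are no $i<j$ such that both $a_ia_j'$ and $a_i'a_j$ are edges.

A layout with at most $n/2$ tracks yields a free sequence. Indeed, a track with
$s$ vertices contains at least $(s-1)/2$ disjoint pairs. So we can choose $h$
disjoint pairs $a_i\prec a_i'$, each within one track. If two pairs lie on the
same track, no edge joins them. If they lie on different tracks, the edges
$a_ia_j'$ and $a_i'a_j$ would cross.

Now include each edge on $n$ vertices independently with probability
$p=\sqrt{20\ln n/n}$. For a fixed sequence, different pairs $i<j$ involve
different edges. The expected number of free sequences is therefore at most
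\[
n^{2h}(1-p^2)^{\binom h2}\le n^{2h-5(h-1)/2}=o(1).
\]
By Markov's inequality, the graph has at most $pn^2$ edges with probability at
least $1/2$. Hence some graph has at most $pn^2\le5n^{3/2}\sqrt{\ln n}$ edges and
no free sequence.
\end{proof}

\subsection{Counting Tracks}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Bounded values of $m$ affect only the constants. For large $m$, the upper bound
is Lemma~\ref{lem:upper}. For the lower bound, apply Lemma~\ref{lem:lower} with
the largest multiple $n$ of $4$ such that $5n^{3/2}\sqrt{\ln n}\le m$. This $n$
is $\Theta(m^{2/3}/\log^{1/3}m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have Euler genus at most $g$, and preprocess it as in
Section~\ref{sec:pre}. By Lemma~\ref{lem:expand}, we have $\tn(G)\le225\tn(Q)$
for a graph $Q$ with at most $207g$ edges. Theorem~\ref{thm:edges} gives
$\tn(G)=O(g^{2/3}/\log^{1/3}g)$.

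Conversely, by Euler's formula, the Euler genus of a graph is at most its number
of edges. So the lower bound of Theorem~\ref{thm:edges}, with $m=g$, is attained
by graphs of Euler genus at most $g$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We close with the application that motivated track layouts. A
\df{three-dimensional grid drawing} places the vertices at distinct points of
$\mathbb Z^3$ and draws the edges as straight segments that meet only at common
endpoints and pass through no other vertex. Its \df{volume} is the number of grid
points in its bounding box.

\begin{corollary}
For $g\ge2$, every $n$-vertex graph of Euler genus at most $g$ has a
three-dimensional grid drawing of volume $O(n\,g^{4/3}/\log^{2/3}g)$.
\end{corollary}

\begin{proof}
Dujmovi\'c, Morin, and Wood~\cite{DMW05} showed that every $n$-vertex graph $G$
has such a drawing of volume $O(\tn(G)^2\,n)$. Apply Theorem~\ref{thm:main}.
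\end{proof}

The linear bound on the track number gives volume $O(ng^2)$ by the same argument.
We do not know the right dependence on $g$ for the volume. The leading constants
in our two theorems also remain open. Finally, Lemma~\ref{lem:upper} is an
existence statement, and it would be useful to find such a layout in polynomial
time.

\paragraph{Declaration of generative AI use.}
This paper, including its proofs, was produced by an AI system. The proofs have
not been checked by a proof assistant.

\end{document}
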